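\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\af}{\mathbb{A}}
\newcommand{\pl}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\spec}{Spec}

\title{Motivic Decompositions of Relative Cellular Spaces over an Arbitrary Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nenashev and Zainoulline decomposed the motive of a relative cellular space, in any oriented cohomology theory, over a field of characteristic $0$. We prove this decomposition over an arbitrary noetherian base for filtrations coming from a linear $\Gm$-action. No prime is inverted, and the theory need satisfy neither homotopy invariance nor localization. We also show that the action cannot be dispensed with: over a nodal complex curve there is a smooth projective relative cellular space for which the decomposition fails.
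\end{abstract}

\section{Introduction}

Let $X$ be a smooth projective scheme over a base $S$. It is a \emph{relative cellular space} if it has a filtration by closed subschemes $X_i$ whose strata $X_i\sm X_{i+1}$ are affine bundles, of ranks $r_i$, over smooth projective $S$-schemes $Y_i$. Nenashev and Zainoulline \cite[Thm.~6.5]{NZ} proved that
\begin{equation}\label{dec}
X\cong\bigoplus_i Y_i\otimes L^{r_i}
\end{equation}
in the category of $A$-motives, when $S$ is the spectrum of a field of characteristic $0$ and $A$ is an oriented cohomology theory. Here $L$ is the Lefschetz motive. Their proof uses homotopy invariance, localization sequences and resolution of singularities.

Over fields the question is now well understood. For Chow groups (\ref{dec}) is due to Karpenko \cite{Ka}, and Brosnan \cite{Br} applied it to varieties with a $\Gm$-action; see \cite{Kr} for equivariant cobordism. Vishik and Yagita \cite{VY} lifted Chow decompositions to cobordism in characteristic $0$. The obstructions to (\ref{dec}) for $MGL$ lie in the groups $MGL^{2n+1,n}(Y_i\times Y_j)$. Over a field these vanish by the Hopkins--Morel isomorphism, proved by Hoyois \cite{Ho} away from the characteristic and by Bachmann and Hopkins \cite{BH} integrally. The resolution theorems announced in December 2026 (see the account in \cite{CD}) should let the argument of \cite{NZ} run over regular bases as well. None of this applies to a singular base. There the obstruction groups are nonzero, the closure of a cell need not be flat over $S$, and $K$-theory is not homotopy invariant.

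Our first goal is to prove (\ref{dec}) over \emph{every noetherian base} for the Bia{\l}ynicki-Birula filtration of a linear $\Gm$-action (Thm.~\ref{main}). Such actions account for the examples treated in \cite{NZ}, including the isotropic projective homogeneous varieties. Of the theory $A$ we ask only for pull-backs, push-forwards and first Chern classes. So the result covers algebraic $K$-theory and derived algebraic cobordism of singular and non-reduced schemes, as well as $MGL$.

The statement one would most like to have is (\ref{dec}) for all relative cellular spaces over all bases. Our second goal is to show that it is false, even for homotopy invariant theories. We construct a smooth projective relative cellular space over a nodal complex curve with
\begin{equation}\label{fail}
\dim H^*(X;\zz/2)=\sum_i\dim H^*(Y_i;\zz/2)-2
\end{equation}
(Thm.~\ref{counter}). Thus (\ref{dec}) fails for $MGL$ and for motivic cohomology, whatever the twists. We do not decide whether (\ref{dec}) holds for all relative cellular spaces with rational coefficients, or over all normal bases.

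The positive result comes from letting the graph of $t\in\Gm$ degenerate as $t\to0$. This way of decomposing the diagonal is used in Morse theory by Harvey and Lawson \cite{HL}. The open part of our degeneration is the interpolation space of Drinfeld and Gaitsgory \cite{DG}, and the toric families of broken orbits are like those of \cite{KSZ}. We cut out the curves lying in $X$ from those in $\pl^N$ as in genus zero Gromov--Witten theory; see \cite{AMS,BP} for related splitting theorems in topology. Stable maps would give an orbifold, which has no integral fundamental class in cobordism. We allow non-reduced curves instead, and obtain a quasi-smooth \emph{scheme}. The counterexample uses Atiyah's simultaneous resolution \cite{At}, Danielewski's fibre product trick and Asanuma's theorem on affine fibrations \cite{As}.

In Sect.~\ref{th} we list the axioms. In Sect.~\ref{comp} we compactify the graph of the action, and in Sect.~\ref{motives} we prove (\ref{dec}). Sect.~\ref{nodal} gives a counterexample of relative dimension four which is projective locally on the base. Sect.~\ref{proj} turns it into a projective one.

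\paragraph{Conventions, notation, terminology.}
The base $S$ is noetherian. Products and dimensions are relative to $S$, and a projective $S$-scheme is one with a closed immersion into some $\pl^N_S$. An affine bundle is a torsor under a vector bundle. In Sects.~\ref{th}--\ref{motives} fibre products are derived. A morphism of derived schemes is \emph{quasi-smooth} if it is locally of finite presentation and its tangent complex has Tor-amplitude in cohomological degrees $0,1$.

\section{Oriented cohomology theories over a base}\label{th}

\begin{ntt}\label{axioms}
Let $\QQ$ be the homotopy category of projective quasi-smooth derived $S$-schemes. An \emph{oriented theory} is a contravariant functor $A$ from $\QQ$ to commutative graded rings, together with additive push-forwards along quasi-smooth morphisms, which raise the degree by the virtual codimension. We require the following.
\begin{itemize}
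\item[(A1)] $A$ takes finite disjoint unions to products.
\item[(A2)] Push-forwards are functorial, satisfy the projection formula, and commute with pull-backs in derived cartesian squares.
\item[(A3)] If $i$ is the inclusion of the derived zero locus of a section of a line bundle $\mathcal L$, then $i_*(1)$ depends only on $\mathcal L$. Denote it by $c_1(\mathcal L)$. The element $c_1(\mathcal L\otimes\mathcal L')-c_1(\mathcal L)-c_1(\mathcal L')$ is divisible by $c_1(\mathcal L)c_1(\mathcal L')$.
\end{itemize}
\end{ntt}

\begin{ntt}
One example is $K_0[\beta^{\pm1}]$, where $K_0$ is formed from perfect complexes. Another, for $S$ of finite dimension with an ample line bundle, is Annala's universal precobordism \cite{An}. Every oriented commutative motivic ring spectrum $E$ over a finite-dimensional $S$ gives an example $E^{2*,*}$, with the Gysin maps of \cite{Kh}. This includes $MGL$, motivic cohomology and \'etale cohomology.
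\end{ntt}

\begin{ntt}[Correspondences]
For smooth projective $X,X'$, the elements of $A(X\times X')$ are correspondences from $X$ to $X'$. They are composed as in \cite[Sect.~5]{NZ}. Any morphism $Z\to X\times X'$ with $Z\in\QQ$ is quasi-smooth, because the target is smooth. We write $[Z,b]$ for the push-forward of $b\in A(Z)$, and $[Z]=[Z,1]$. By (A2),
\begin{equation}\label{compose}
[Z',b']\circ[Z,b]=[Z\times_{X'}Z',\,bb'].
\end{equation}
The composite is zero if the fibre product is empty. Morphisms of $A$-motives are given by
$$
\mathrm{Hom}(Y\otimes L^a,X\otimes L^b)=A^{\dim Y+a-b}(Y\times X),
$$
and $A^n(Y\otimes L^a)=A^{n-a}(Y)$.
\end{ntt}

\section{Compactifying the graph of the action}\label{comp}

\begin{ntt}\label{setup}
Let $\Gm$ act on $P=\pl^N_S$ by $s\cdot x=(s^{w_0}x_0:\ldots:s^{w_N}x_N)$, where $0\le w_i\le m$. Let $X\subset P$ be an invariant closed subscheme, smooth of dimension $d$. We then call the action on $X$ \emph{linear}. If $S$ has an ample line bundle, this just means that some relatively ample line bundle on $X$ is linearized.

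For a point $x$ let $\lambda(x)\le\mu(x)$ be the least and the greatest weight $w_i$ with $x_i\ne0$. Let $Y_a$, $E_a^+$, $E_a^-$ be the classical intersections of $X$ with the locally closed linear subschemes $\{\lambda=\mu=a\}$, $\{\lambda=a\}$, $\{\mu=a\}$ of $P$. The closed subsets $\{\lambda\ge a\}$ form the \emph{Bia{\l}ynicki-Birula filtration} of $X$. Its strata are the $E_a^+$, which are fibred in affine spaces over the $Y_a$ \cite{He}.

The schemes $\coprod Y_a$ and $\coprod E_a^\pm$ classify equivariant maps to $X$ from a point and from a line of weight $\pm1$. The tangent complexes of the corresponding derived mapping schemes are the invariant sections of a vector bundle on an affine scheme, so they are concentrated in degree $0$. These derived schemes are therefore smooth and equal to the classical ones. Along $Y_a$ their tangent bundles are the parts of $T_X$ of weight $0$, $\ge0$ and $\le0$. Hence
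\begin{equation}\label{transv}
E_a^-\times_XE_a^+=Y_a .
\end{equation}
\end{ntt}

\begin{thm}\label{graph}
There are a smooth projective $S$-scheme $M$ with a flat morphism $t:M\to\pl^1$, a quasi-smooth closed immersion $W\to M$ with $W$ of virtual dimension $d+1$, and morphisms $x,x':W\to X$, with the following properties.
\begin{itemize}
\item[\rm(i)] The fibre of $W$ over $t=1$ is $X$, with $x=x'=\mathrm{id}$.
\item[\rm(ii)] The fibre of $M$ over $t=0$ is a sum $D'+\sum_{a=0}^mD_a$ of effective Cartier divisors. On $W_a=W\times_MD_a$ we have $\mu(x')\le a\le\lambda(x)$. On $W\times_MD'$ we have $\mu(x')<\lambda(x)$.
\item[\rm(iii)] The open part of $W_a$ where $\mu(x')=\lambda(x)$ is $E_a^+\times_{Y_a}E_a^-$, and $x,x'$ are the two projections.
\end{itemize}
\end{thm}

The scheme $M$ will be a toric compactification of the graph $x'=t\cdot x$ for $P$. It carries a flat family of broken orbits, and $W$ is the locus where the broken orbit lies in $X$. We work over $\af^1\subset\pl^1$ until the last step. Steps I and II take place over $\zz$.

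\begin{proof}
{\bf I.} Write the points in the support of the fan of $\pl^N\times\af^1$ as $(n,h)$, where $n\in\mathbb R^{N+1}$, $n_0=0$ and $h\ge0$. Put
$$
\varphi(n,\theta)=\min_i\,(n_i+\theta w_i).
$$
For $1\le a\le m$ the function $\theta\mapsto\varphi(n,\theta)-(a-\frac12)\theta$ is concave and has no piece of slope zero. Let $\psi_a(n,h)$ be its maximum on $[0,h]$, attained at the unique point $\rho_a(n,h)$. Put $\rho_0=h$ and $\rho_{m+1}=0$. Then $\rho_0\ge\ldots\ge\rho_{m+1}$, and $\varphi(n,\cdot)$ has slope $a$ on $[\rho_{a+1},\rho_a]$.

The functions $\psi_a$ are concave, homogeneous and rational piecewise linear. The domains of linearity of $\varphi(n,0)+\varphi(n,h)+\sum\psi_a$ form a projective subdivision $\Delta_0$ of the fan. Each summand is linear on its cones. So is $\rho_a$: for two points of a cone, the sum of their maximizers is a maximizer for their sum.

Let $\tau_i$ be the cone where $\varphi(n,0)=n_i$ and $\varphi(n,h)=n_i+hw_i$. On it $\varphi(n,\cdot)$ is linear on $[0,h]$, so each $\rho_a$ is $0$ or $h$ and each $\psi_a$ is linear. Thus $\tau_i\in\Delta_0$. Its chart $U_i=\{x_ix_i'\neq0\}$ is the affine space with coordinates
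$$
t,\qquad x_l/x_i\quad(l\ne i,\ w_l\ge w_i),\qquad x'_l/x'_i\quad(w_l<w_i).
$$
Choose a regular projective subdivision $\Delta$ of $\Delta_0$ which leaves the regular cones unchanged \cite[Thm.~11.1.9]{CLS}. Let $M$ be its toric scheme. It has morphisms $x,x'$ to $\pl^N$, and it contains $M^\circ=\bigcup U_i\supset\pl^N\times\Gm$.

On $M$ we have $x_i'x_j=t^{w_i-w_j}x_ix'_j$ whenever $w_i\ge w_j$. It follows that over $t=0$ we have $\mu(x')\le\lambda(x)$, with equality exactly on $M^\circ$. The divisor $t=0$ of $M^\circ$ is smooth, and its components are the loci $\mu(x')=\lambda(x)=a$. Let $D_a$ be their closures, with $D_a=\emptyset$ if $a$ is not a weight. Let $D'$ be the rest of the divisor of $t$. The inequalities in (ii) hold on $D_a$ and on $D'$.

\smallskip\noindent{\bf II.} For $\tau\in\Delta$ and $0\le a\le m$ consider the cone
$$
\sigma_a=\{(n,h,\theta):(n,h)\in\tau,\ \rho_{a+1}\le\theta\le\rho_a\}.
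$$
These cones and their faces form a fan. It defines a toric scheme $C\to M$, a modification of the family of hyperbolas $uv=t$. Here $\theta$ is the valuation of $u$, and $\Gm$ acts on $C$ by scaling $u$. The hyperplanes $\theta=0$ and $\theta=h$ give sections $u=1$ and $v=1$. On $\sigma_a$ we have
$$
\varphi(n,\theta)=\varphi(n,0)+\sum_{b>a}b(\rho_b-\rho_{b+1})+a(\theta-\rho_{a+1}).
$$
This is linear, so it equals one of the forms $n_i+\theta w_i$. Hence $u\cdot x$ extends to an equivariant morphism $\gamma:C\to\pl^N$, which maps the chart $C_a$ of $\sigma_a$ into a standard affine chart. It restricts to $x$ and $x'$ on the two sections.

Work over the chart $U_\tau$ of $M$. We have $C_a\cap C_c\subset C_b$ for $a<b<c$. So $C$ is glued from the chain $C_0,\ldots,C_m$ along the overlaps $C_{a-1}\cap C_a$. The coordinate ring of a chart or an overlap is a graded ring $\bigoplus_{j\in\zz}R_j$ with $R_0=\OO(U_\tau)$. The monomials of $R_j$ are described by one lower bound on each ray of $\tau$. As $\tau$ is regular, $R_j$ is free of rank one over $R_0$. In particular $C$ is flat over $M$.

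We claim that the \v Cech differential
\begin{equation}\label{cech}
\bigoplus_{a=0}^m\Gamma(C_a,\gamma^*\OO(1))\to\bigoplus_{a=1}^m\Gamma(C_{a-1}\cap C_a,\gamma^*\OO(1))
\end{equation}
is surjective. The sections over a chart are spanned by the monomials whose linear form $\ell$ satisfies $\ell\ge\varphi$ on its cone. Take such a monomial on $C_{a-1}\cap C_a$, whose cone is $\{\theta=\rho_a\}$, and let $j$ be its exponent of $u$. If $j\ge a$, then $\ell-\varphi$ increases with $\theta$ on $[\rho_a,h]$, so the monomial extends to $C_0,\ldots,C_{a-1}$. If $j<a$, it extends likewise to $C_a,\ldots,C_m$. In either case take it on these charts and take zero on the others. This proves the claim.

\smallskip\noindent{\bf III.} Change the base to $S$. For a derived $M$-scheme $Z$ let $W(Z)$ be the space of equivariant lifts of $\gamma:C\times_MZ\to P$ to $X$. Over $U_\tau$, the functor $W$ is the iterated fibre product of the analogous functors for the charts $C_a$ over those for the overlaps.

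Consider one chart or overlap, with ring $R=\bigoplus R_j$, and localize $R_0$ at a point. Then $R$ has a unique maximal homogeneous ideal. Let $\mathfrak n$ be its image point in the affine chart of $P$. If $\mathfrak n\notin X$, some homogeneous equation of $X$ becomes a unit in $R$, and the functor is empty near our point. Otherwise choose homogeneous equations $f_1,\ldots,f_{N-d}$ of $X$ which form a basis of the conormal space at $\mathfrak n$. They cut out $X$ regularly after inverting a homogeneous function not vanishing at $\mathfrak n$, and this function becomes a unit in $R$. Each $f_l$ pulls back to an element of some $R_j\cong R_0$. Near our point the functor is thus the derived zero locus of $N-d$ functions.

It follows that $W$ is a derived closed subscheme of $M$, locally of finite presentation. Let $z$ be a geometric point of $W$ and $N_X$ the normal bundle of $X$ in $P$. The tangent complex of $W\to M$ at $z$ is
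$$
\bigoplus_a\Gamma(C_{a,z},\gamma^*N_X)^{\Gm}\to\bigoplus_a\Gamma((C_{a-1}\cap C_a)_z,\gamma^*N_X)^{\Gm},
$$
placed in degrees $1$ and $2$. By the Euler sequence $N_X$ is a quotient of $\OO(1)^{N+1}$. The map (\ref{cech}) stays surjective after base change, the charts are affine, and taking invariants is exact. So the displayed map is surjective, and $W\to M$ is quasi-smooth. Evaluation along the two sections lifts $x,x'$ to morphisms $W\to X$.

\smallskip\noindent{\bf IV.} Over $U_i$ the curve $C$ is the hyperbola $uv=t$ itself. A coordinate $x_l/x_i$ of weight $j$ pulls back under $\gamma$ to $u^jx_l/x_i$ if $j\ge0$, and to $v^{-j}x'_l/x'_i$ if $j<0$. So $\gamma$ is the universal equivariant map from the hyperbola to $\{x_i\ne0\}$. Over $U_i$, therefore, $W$ is the derived scheme of equivariant maps from the hyperbola to $X\cap\{x_i\ne0\}$. For $t\neq0$ the hyperbola is a free orbit, so $W$ is $X\times\Gm$ there. For $t=0$ it is two lines glued at their origins. This gives (i) and (iii). It also shows that $W$ has virtual dimension $d+1$ over $M^\circ$. We discard the connected components of $W$ which have any other virtual dimension.

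Finally, repeat the construction near $t=\infty$, with the weights $m-w_i$ and the parameter $1/t$. Glue the two copies of $M$ along $P\times\Gm$, and those of $W$ along $X\times\Gm$. Each half of $M$ is projective over $P\times\af^1$. Its relatively ample bundle can be twisted by a power of $\OO_P(1)$ to become trivial on $P\times\Gm$. These bundles glue, so $M$ is projective.
\end{proof}

\section{Decomposition of $A$-motives}\label{motives}

\begin{thm}\label{main}
Let $S$ be a noetherian scheme and $A$ an oriented theory over $S$ in the sense of {\rm\ref{axioms}}. Let $X$ be a smooth projective $S$-scheme with a linear $\Gm$-action. Split the fixed scheme into open and closed pieces $Y_i$, of constant dimension, on which the positive weight part of $T_X$ has constant rank $r_i$. Then
$$
X\cong\bigoplus_iY_i\otimes L^{r_i}
$$
in the category of $A$-motives. In particular $A^n(X)\cong\bigoplus_iA^{n-r_i}(Y_i)$.
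\end{thm}

We may take $X$ of pure dimension $d$ and use the notation of Sect.~\ref{comp}. The proof has three steps. Modulo nilpotent terms the diagonal is the sum of the classes $[W_a]$. The cube of $[W_a]$ factors through $Y_a$. The resulting maps in the two directions are then inverse to each other up to unipotent factors.

\begin{proof}
{\bf I.} We regard $x$ as the source and $x'$ as the target. Let $\mathcal J\subset\mathcal J_0\subset A(X\times X)$ be the subgroups spanned by the classes $[Z,b]$ such that $\mu(x')<\lambda(x)$, respectively $\mu(x')\le\lambda(x)$, at all points of $Z$. By (\ref{compose}) and the inequality $\lambda\le\mu$, the group $\mathcal J_0$ is closed under composition and $\mathcal J$ is a two-sided ideal in it. Moreover $\mathcal J^{m+1}=0$, because $\lambda$ drops at each step of a chain of composable points.

Put $e_a=[W_a]\in\mathcal J_0$. By \ref{graph}(ii), $e_b\circ e_a\in\mathcal J$ for $a\neq b$. By (A3), the fibres of $M$ over $1$ and over $0$ have the same class in $A(M)$. This class differs from $\sum[D_a]$ by an element of the ideal generated by $[D']$ and the products $[D_a][D_b]$, $a\ne b$. Pull back to $W$ and push forward to $X\times X$. By \ref{graph}(i) and (ii) we obtain $\mathrm{id}_X\equiv\sum e_a$ modulo $\mathcal J$. Cubing gives
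\begin{equation}\label{cube}
\mathrm{id}_X\equiv\sum_ae_a^3\pmod{\mathcal J}.
\end{equation}

\smallskip\noindent{\bf II.} Put
$$
Z_a^+=W_a\times_{x',X}E_a^+,\qquad Z_a^-=E_a^-\times_{X,x}W_a.
$$
These are quasi-smooth over $S$, since $E_a^\pm$ and $X$ are smooth. The immersion $Z_a^+\to W_a$ has the closed image $\{x'\in Y_a\}$, since $\mu(x')\le a$ on $W_a$. So $Z_a^+$ is projective, and so is $Z_a^-$ for the same reason. Using $x$, $x'$ and the projections $E_a^\pm\to Y_a$, we get correspondences
$$
\beta_a=[Z_a^+]\in A(X\times Y_a),\qquad\alpha_a=[Z_a^-]\in A(Y_a\times X).
$$
Let $Y_i\subset Y_a$ be a piece; we may refine the pieces so that each lies in one $Y_a$. Over $Y_i$ the virtual dimensions of $Z_a^+$ and $Z_a^-$ are $\dim Y_i+r_i$ and $d-r_i$. Hence the $\alpha_a$ and $\beta_a$ assemble to morphisms
$$
\alpha:\bigoplus_iY_i\otimes L^{r_i}\to X,\qquad\beta:X\to\bigoplus_iY_i\otimes L^{r_i}.
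$$

At a point of $W_a\times_XW_a\times_XW_a$, both intermediate points of $X$ satisfy $a\le\lambda\le\mu\le a$. So the middle factor may be replaced by its open part described in \ref{graph}(iii). This gives
$$
W_a\times_XW_a\times_XW_a=Z_a^+\times_{Y_a}Z_a^-,
$$
that is, $e_a^3=\alpha_a\circ\beta_a$. By (\ref{cube}), $\alpha\circ\beta$ is unipotent and therefore invertible.

\smallskip\noindent{\bf III.} The composite $\beta_b\circ\alpha_a$ is the class of
$$
E_a^-\times_XW_a\times_XW_b\times_XE_b^+ .
$$
The point of $X$ between $W_a$ and $W_b$ satisfies $b\le\lambda\le\mu\le a$. So the scheme is empty for $b>a$. For $b=a$ all three points of $X$ lie in $Y_a$, and both copies of $W_a$ may be replaced by $E_a^+\times_{Y_a}E_a^-$. By (\ref{transv}) the scheme is then the diagonal of $Y_a$. Thus $\beta\circ\alpha$ is triangular with identities on the diagonal, and is invertible too. Hence $\alpha$ is an isomorphism.
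\end{proof}

\begin{ntt}[Examples]
Applying the theorem to the inverse action gives the dual formula, with the codimensions of the cells in place of the $r_i$.

Classes in $K_0(Y\times X)$ act on every additive invariant of $S$-linear categories of perfect complexes. So $K$, $THH$ and $TC$ of $X$ are equivalent to those of $X^{\Gm}$, over any noetherian $S$. In the same way the theorem computes $E^{*,*}(X)$ in all bidegrees for an oriented motivic ring spectrum $E$.

Let $S$ have an ample line bundle, and let $X$ be a scheme of parabolic subgroups of a reductive group scheme $G/S$. Every cocharacter of $G$ acts linearly on $X$, because the anticanonical bundle is relatively ample. So the theorem applies to isotropic projective homogeneous schemes.
\end{ntt}

\section{A relative cellular space over a nodal curve}\label{nodal}

From now on we work over $\cc$, and $H^*$ denotes singular cohomology with coefficients in $\zz/2$.

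\begin{ntt}[Two families of surfaces]\label{surf}
Let $\Pi=\spec\cc[p,q]$. On $\pl^1$ put $t=t_1/t_0$ and $s=1/t$. Consider the conic bundle $\bar F\to\pl^1\times\Pi$ given by
$$
x^2=p^2y^2+t_0yz+q^2t_1^2z^2,
$$
where $x,y,t_0z,t_1z$ have the same degree. This equation says that each of the matrices
$$
\Phi_1=\begin{pmatrix}x-qt_1z&y\\p^2y+t_0z&x+qt_1z\end{pmatrix},\qquad
\Phi_2=\begin{pmatrix}x+py&z\\t_0y+q^2t_1^2z&x-py\end{pmatrix}
$$
is singular. The first vanishes only where $q=t_0=x=y=0$, and the second only where $p=t_0=x=z=0$. Let $F\to\bar F$ be the scheme of pairs of lines in the two kernels. This is Atiyah's simultaneous resolution, and $F=\bar F$ over $pq\neq0$.

If $(1,-\zeta)$ lies in the kernel of $\Phi_1$, then
$$
x=\zeta y+qt_1z,\qquad(\zeta^2-p^2)y=(t_0-2q\zeta t_1)z .
$$
So the choice of the first line gives the blow-up of $\pl^1_t\times\pl^1_\zeta\times\Pi$ along
$$
Q=\{\zeta^2=p^2,\ s=2q\zeta\}.
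$$
The choice of the second also blows up $Q_1=Q\cap\{\zeta=p\}$. Thus $F$ is obtained by blowing up two sections in succession, and is smooth over $\Pi$. Let $f$ be the class of a fibre over $\pl^1_t$, and let $e_1,e_2$ be the exceptional classes.

Let $G$ be the pull-back of $F$ along $\pl^1_u\to\pl^1_t$, $t=u+1/u$. It is smooth where $16p^2q^2\neq1$. For small $pq$ it has exceptional classes $e_1',e_2'$ near $u=0$ and $e''_1,e''_2$ near $u=\infty$. Its fibre class is again denoted by $f$.

The sign changes $p\mapsto-p$ and $q\mapsto-q$ act on $\bar F$, fixing $x,y,z,t$. They lift to involutions $\sigma_1$ over $p\ne0$ and $\sigma_2$ over $q\ne0$, of both $F$ and $G$. For $pq\neq0$, in the chart $t_1=1$, the exceptional curves are
$$
e_1=\{s=2pq,\ x=py+qz\},\qquad e_2=\{s=-2pq,\ x=-py+qz\}.
$$
So $\sigma_1$ exchanges $e_1$ and $e_2$, while $\sigma_2$ takes $e_1,e_2$ to $f-e_2,f-e_1$. Both fix $f$ and the canonical class. Hence on $F$ they act as the reflections in
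$$
\delta_1=e_1-e_2,\qquad\delta_2=f-e_1-e_2.
$$
On $G$ the involution $\sigma_j$ is the product of the reflections in the analogous orthogonal roots $\delta_j'$ and $\delta_j''$.
\end{ntt}

\begin{ntt}[The base]\label{base}
Let $L_1,L_2$ be the $p$-axis and the $q$-axis. Form a nodal curve $S$ from $L_1\sqcup L_2$ by identifying the two origins and, on each line, the points $1$ and $-1$. We allow ourselves to remove finitely many smooth points from $S$.

Gluing by $\sigma_1$ and $\sigma_2$ gives smooth proper families $F_S$ and $G_S$. They are schemes, projective locally on $S$. Indeed $p^2$ and $q^2$ are functions on $S$. Near the node on $L_1$ only $\Phi_1$ is needed, and it involves $p$ only through $p^2$. The same holds for $L_2$, $\Phi_2$ and $q$.
\end{ntt}

\begin{lem}\label{triv}
Over $\af^1_t$ the family $F_S$ is $\af^1\times\pl^1\times S$. The translation action of $\Ga$ on $\pl^1_t$ lifts to $F_S$.
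\end{lem}

\begin{proof}
On the axes $pq=0$. So for $t_0=1$ the substitution $y'=y+q^2t^2z$ turns the equation into $x^2=y'(z+p^2y')$. This proves the first assertion. Let $\tau\in\Ga$ act by
$$
t_1\mapsto t_1+\tau t_0,\qquad y\mapsto y-q^2(2\tau t_1+\tau^2t_0)z,
$$
fixing $t_0,x,z$. This action fixes $\Phi_2$ and conjugates $\Phi_1$ by $\left(\begin{smallmatrix}1&-q\tau\\0&1\end{smallmatrix}\right)$. So it lifts to $F$ over the axes. It depends only on $q^2$, so it is compatible with the gluing.
\end{proof}

\begin{prop}\label{cells}
The $S$-scheme $X=F_S\times\pl^1\times\pl^1$ has a closed filtration whose strata $E_0,\ldots,E_4$ are affine bundles of ranks $2,2,1,1,0$ over
$$
Y_0=F_S,\quad Y_1=\pl^1_S,\quad Y_2=G_S,\quad Y_3=\pl^1_S,\quad Y_4=F_S.
$$
The projections $E_i\to F_S$ are affine morphisms, and equality {\rm(\ref{fail})} holds.
\end{prop}

\begin{proof}
{\bf I.} Let $B_0=(\pl^1)^3$, with coordinates $(t,a,b)$, so that $X=F_S\times_{\pl^1_t}B_0$. Let $B_2$ be the closure of the surface $(t-a)(t-b)=1$. Its fibre over $t=\infty$ is $\{a=\infty\}\cup\{b=\infty\}$. Put
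$$
B_1=B_2\cup\{a=\infty\},\qquad B_4=\{a=\infty,\ b=t\},\qquad B_3=B_4\cup\{a=t,\ b=\infty\}.
$$
Then $B_0\supset\ldots\supset B_4\supset B_5=\emptyset$. Let $E_i$ be the preimage of $B_i^\circ=B_i\sm B_{i+1}$.

Clearly $E_4=F_S$. The strata $B_3^\circ\cong\af^1$ and $B_1^\circ\cong\af^2$ lie over $\af^1_t$; the second has coordinates $t$ and $1/(b-t)$. So Lemma~\ref{triv} gives $E_3$ and $E_1$.

The map
$$
(u,w)\mapsto(t,a,b)=(w+u+1/u,\ w+1/u,\ w+u)
$$
is a bijection from $\pl^1\times\af^1$ onto the smooth surface $B_2^\circ$. The fibres $u=0$ and $u=\infty$ go to the two lines over $t=\infty$. So it is an isomorphism. Translating by $-w$ on $F_S$ identifies $E_2$ with $G_S\times\af^1$.

On $B_0^\circ$ the coordinate $a$ is finite. In the coordinates $t'=t-a$ and $b'=b-a$ we have $B_0^\circ=\Theta\times\af^1_a$, where $\Theta\subset\pl^1\times\pl^1$ is the complement of the graph $b'=t'-1/t'$. This is an affine line bundle over $\pl^1_{t'}$. Translating by $-a$ shows that $E_0$ is an affine bundle of rank $2$ over $F_S$.

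Each $B_i^\circ\to\pl^1_t$ is affine. For $i=0$ we have removed a relatively ample divisor. For $i=2$, the complement of a fibre of $t$ is the complement in $\pl^1\times\af^1$ of a divisor which is finite over $\af^1$. The other cases are clear.

\smallskip\noindent{\bf II.} The curve $S$ is homotopy equivalent to a graph. Let $Y\to S$ be smooth and proper, and let $V$ be the total cohomology of a fibre. The Leray spectral sequence gives
$$
\dim H^*(Y)=(2-\chi(S))\dim V-2\kappa(Y),
$$
where $\kappa(Y)$ is the codimension in $V$ of the monodromy invariants. The quantity $\dim V$ is additive over our strata: $4\cdot6=6+2+8+2+6$.

The monodromy is generated by $\sigma_1$ and $\sigma_2$. The reflection in a root $\delta$ takes $v$ to $v+(v\cdot\delta)\delta$, and the intersection form is nondegenerate modulo $2$. The roots $\delta_1,\delta_2$ are independent modulo $2$, so $\kappa(F_S)=2$. For each $j$ the roots $\delta_j',\delta_j''$ are independent modulo $2$. So the invariants for $G_S$ are the vectors orthogonal to all four roots. These roots span a space of dimension $3$, because $\delta_1'+\delta_2'\equiv f\equiv\delta''_1+\delta''_2$. Hence $\kappa(G_S)=3$. We find $\kappa(X)=8$ and $\sum\kappa(Y_i)=7$, which gives (\ref{fail}).
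\end{proof}

The family $F_S$ is not projective over the whole of $S$. The class $\delta_1$ is effective at the origin, and the monodromy changes its sign. The next section removes this defect.

\section{Passing to projective families}\label{proj}

\begin{ntt}
All schemes in this section are smooth and separated over a base $R$, which is either $S$ or a smooth affine variety. A \emph{fibration} is a smooth affine morphism whose fibres are affine spaces of constant dimension. We write $Y\sim Y'$ if some affine $R$-scheme admits fibrations to both $Y$ and $Y'$. The word \emph{stably} means after multiplying the source by $\af^n$, for all large $n$.

We use two results. Asanuma \cite[Thm.~3.4]{As} proved that if $T\to Y$ is a fibration over a noetherian affine scheme, then for some $n$ the $Y$-scheme $T\times\af^n$ is a vector bundle over $Y\times\af^n$. Jouanolou \cite{Jo} proved that a quasi-projective scheme over an affine base carries an affine bundle with affine total space.
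\end{ntt}

\begin{lem}\label{stable}
Let $T\to Y$ be a fibration.
\begin{itemize}
\item[\rm(i)] If $Y$ is affine, then $T$ is stably a vector bundle over $Y$. In general $H^*(Y)=H^*(T)$, and a composite of fibrations is stably a fibration.
\item[\rm(ii)] If $T$ is affine and $Y\sim Y'$, then $T$ stably admits a fibration to $Y'$. In particular $\sim$ is transitive.
\item[\rm(iii)] Let $T'\to Y$ be a second fibration of the same dimension. If $T,T'$ are affine with trivial tangent bundles over $R$, they are stably isomorphic over $Y$.
\item[\rm(iv)] Let $R=S$, let $Y$ be projective and $T$ affine. If the tangent class of $T/S$ in $K_0(T)$ is a combination of line bundles, then $T$ is stably an affine bundle over $Y$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For affine $Y$ we have $K_0(Y\times\af^n)=K_0(Y)$. For $R=S$ this follows from the regular case and Milnor's Mayer--Vietoris sequence for the normalization. So the bundle in Asanuma's theorem stably comes from $Y$. For the other assertions, apply this over a finite affine cover of $Y$, and use that vector bundles on affine spaces are trivial.

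(ii) Let $T'$ be affine with fibrations to $Y$ and $Y'$, and put $Z=T\times_YT'$. By (i), $Z$ is stably a vector bundle over $T$. Adding a complementary bundle shows that some $T\times\af^n$ is a vector bundle over some $Z\times\af^{n'}$. Now compose with $Z\to T'\to Y'$.

(iii) Let $Z$ be the fibre product over $Y$ of $T$, $T'$ and the total tangent space of $Y/R$. It is stably a vector bundle over $T$. The class of this bundle is the relative tangent class of $Z\to T$, which is trivial. So $Z$ is stably $T\times\af^n$ over $Y$. By symmetry it is also stably $T'\times\af^n$.

(iv) Let $J\to Y$ be a torsor under a vector bundle $V$, with $J$ affine. Put $Z=T\times_YJ$. Since $T$ is affine, $Z=T\times_YV$. By (i), $Z\times\af^n$ is a vector bundle $\xi$ over $J$. Up to an integer, the class of $\xi$ is the tangent class of $T$ minus that of $Y$. Since $Y$ is seminormal, line bundles on the total space of $\xi$ come from $Y$ \cite{Tr}. So $[\xi]$ comes from $K_0(Y)$.

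Since $Y$ is projective over an affine scheme, every class in $K_0(Y)$ becomes the class of a vector bundle after adding a large integer. Enlarging $n$, we may therefore assume that $\xi$ is the pull-back of a bundle $V'$ on $Y$. We may also choose $V''$ on $Y$ such that $V\oplus V''$ is trivial on $T$. Then $(Z\times\af^n)\times_YV''$ is both a product $T\times\af^{n'}$ and the affine bundle $J\times_YV'\times_YV''$.
\end{proof}

\begin{lem}\label{move}
Let $\Ga$ act on a projective $R$-scheme $W$. Let $D$ be an invariant effective Cartier divisor and $\phi$ an invariant function on $D$. Let $Y$ be the blow-up of $W$ in the product of the ideals of some closed subschemes of $D$. Let $Y'$ be the blow-up in their images under the automorphism $w\mapsto\phi(w)\cdot w$ of $D$. If $Y$ and $Y'$ are smooth over $R$, then $Y\sim Y'$.
\end{lem}

\begin{proof}
The local extensions of $\phi$ to $W$ form an equivariant torsor $T\to W$ under $\OO(-D)$. It carries a tautological invariant function $\tilde\phi$, equal to $\phi$ over $D$. The automorphism $w\mapsto\tilde\phi(w)\cdot w$ of $T$ takes the preimages of the first centres to those of the second. Blowing up commutes with flat base change, so $Y\times_WT\cong Y'\times_WT$. Now apply Jouanolou's theorem to this scheme.
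\end{proof}

\begin{ntt}
Let $\Pi^\circ$ be the open subset $\{16p^4\tilde q^4\ne1,\ 4p^2\neq9\}$ of a plane with coordinates $(p,\tilde q)$. Map it to $\Pi$ by $q=\tilde q/(1+4p^2\tilde q^2)$. This map commutes with the sign changes and is the identity on the axes. Over $\Pi^\circ$ the preimage of $Q$ in $\pl^1_u\times\pl^1_\zeta$ splits into two disjoint parts,
\begin{equation}\label{clusters}
\{\zeta^2=p^2,\ u=2\tilde q\zeta\}\quad\text{and}\quad\{\zeta^2=p^2,\ 1/u=2\tilde q\zeta\}.
\end{equation}
\end{ntt}

\begin{lem}\label{const}
Over $R=\Pi^\circ$, each of $F$ and $G$ is equivalent under $\sim$ to a constant family of smooth projective surfaces.
\end{lem}

\begin{proof}
For functions $z_1,\ldots,z_n$ on $R$ put $P_j(\zeta)=\prod_{i\le j}(\zeta-z_i)$. For a polynomial $g$, consider the blow-up of $\pl^1_v\times\pl^1_\zeta\times R$ in the subschemes
\begin{equation}\label{flag}
\{P_j(\zeta)=0,\ v=g(\zeta)\},\qquad1\le j\le n.
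\end{equation}
It is obtained by blowing up $n$ sections in succession. The family $F$ has this form, with $v=s$. For $G$ take $v=1/(u-1)$. The two parts (\ref{clusters}) lie over disjoint divisors of $\af^1_v$. By Lemma~\ref{move} we may translate the second part by $3$ in the $\zeta$-direction. The parts then have disjoint $\zeta$-coordinates, and we obtain the form (\ref{flag}).

Apply Lemma~\ref{move} to $D=\{P_n(\zeta)=0\}$, translating $v$ by $\zeta-g(\zeta)$. This moves the centres to the diagonal. Apply it next to $D=\{P_n(v)=0\}$, translating $\zeta$ by $-v$. The centres become $\{\zeta=0,\ P_j(v)=0\}$. Call the resulting family $Y(z_1,\ldots,z_n)$. Over $\af^1_v$ it is the closure of the graph of the functions $\zeta_i=\zeta/P_i(v)$, $0\le i\le n$.

Fix $j$, and let $W$ be the Hirzebruch surface over $R$ with fibre coordinate $\zeta_j$ over $\af^1_v$. Then $Y(z_1,\ldots,z_n)$ is also the blow-up of $W$ in
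$$
\{\zeta_j=0,\ P_i/P_j=0\}\quad(i>j),\qquad\{\zeta_j=\infty,\ P_j/P_i=0\}\quad(i<j).
$$
Translation of $v$, with $\zeta_j$ fixed, extends to $W$ and preserves the two disjoint sections $\zeta_j=0,\infty$. Apply Lemma~\ref{move} to their union, with $\phi=0$ on the first section and $\phi$ any function from $R$ on the second. This adds $\phi$ to $z_1,\ldots,z_j$ and leaves the other $z_i$ alone. Taking $j=n,\ldots,1$ in turn, we reach the constant family $Y(0,\ldots,0)$.
\end{proof}

\begin{prop}\label{replace}
After removing finitely many smooth points from $S$, there are smooth projective $S$-schemes $F'$ and $G'$ with $F_S\sim F'$ and $G_S\sim G'$.
\end{prop}

\begin{proof}
Let $Y\to\Pi^\circ$ be $F$ or $G$. By Lemmas~\ref{const} and \ref{stable}(ii) there are a smooth affine variety $J$ and a fibration $\pi:J\times\Pi^\circ\to Y$. Passing to a vector bundle over $J$, we may assume that its tangent bundle is trivial. By Lemma~\ref{stable}(iii) we may enlarge $J$ so that $\sigma_1$ and $\sigma_2$ lift. That is, there are algebraic families $g_1,g_2$ of automorphisms of $J$, defined for $p\neq0$ and for $\tilde q\ne0$, with
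$$
\pi_{-p,\tilde q}\circ g_1(p,\tilde q)=\sigma_1\circ\pi_{p,\tilde q},\qquad
\pi_{p,-\tilde q}\circ g_2(p,\tilde q)=\sigma_2\circ\pi_{p,\tilde q}.
$$

Let $r$ be the coordinate on each of $L_1,L_2$. For small $\varepsilon$ map these lines to the $(p,\tilde q)$-plane by
$$
r\mapsto(r+\varepsilon(1-r^2),\ \varepsilon),\qquad r\mapsto(\varepsilon,\ r+\varepsilon(1-r^2)).
$$
The two origins have the same image, and the points $\pm1$ go to $(\pm1,\varepsilon)$ and $(\varepsilon,\pm1)$. Shrink $S$ so that the image lies in $\Pi^\circ$. Gluing as in \ref{base} gives a family $Y^\varepsilon\to S$, with $Y^0=Y_S$. For $\varepsilon\ne0$ we shrink $S$ further so that the image avoids the axes. Then $Y^\varepsilon$ is the conic bundle $\bar F$, or its pull-back to $\pl^1_u$, with coefficients $p^2,q^2\in\OO(S)$. So it is projective.

Glue $J\times(L_1\sqcup L_2)$ by the identity at the origins, and by $g_1(1,\varepsilon)$ and $g_2(\varepsilon,1)$ at the other two nodes. This gives a smooth affine $S$-scheme $T^\varepsilon$ (see \cite{Fe}), and $\pi$ descends to a fibration $T^\varepsilon\to Y^\varepsilon$. Put $\eta(r)=\varepsilon r(r-1)/2$. It vanishes at $0$ and $1$ and equals $\varepsilon$ at $-1$. The automorphisms
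$$
g_1(1,\eta(r))\,g_1(1,0)^{-1}\ \text{ over }L_1,\qquad g_2(\eta(r),1)\,g_2(0,1)^{-1}\ \text{ over }L_2
$$
are defined after one more shrinking of $S$. They carry the gluing data of $T^0$ to those of $T^\varepsilon$. So $T^0\cong T^\varepsilon$, and $Y_S\sim Y^\varepsilon$.
\end{proof}

\begin{thm}\label{counter}
There are a connected affine nodal curve $S$ over $\cc$ and a smooth projective relative cellular space over $S$, with smooth projective bases, for which {\rm(\ref{fail})} holds.

For this space there is no decomposition {\rm(\ref{dec})}, with any twists, in \'etale cohomology with coefficients in $\zz/2$ or in any oriented theory mapping to it. In particular there is none for $MGL$ or for motivic cohomology.
\end{thm}

\begin{proof}
Take $S,F',G'$ as in Proposition~\ref{replace}. Let $T$ be an affine scheme with fibrations to $F_S$ and $F'$. Passing to a vector bundle over $T$, we may assume that its tangent bundle over $S$ is trivial.

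The filtration of Proposition~\ref{cells} pulls back to $T\times\pl^1\times\pl^1$. Its strata
$$
E_i'=E_i\times_{F_S}T=T\times_{\pl^1_t}B_i^\circ
$$
are affine schemes. The tangent class of $E'_i$ is, up to an integer, that of $B_i^\circ$ minus that of $\pl^1_t$. So it is a combination of line bundles. Let $Y_0',\ldots,Y'_4$ be $F',\pl^1_S,G',\pl^1_S,F'$. By Lemma~\ref{stable}(i), (ii) and (iv), each $E_i'$ is stably an affine bundle over $Y_i'$. By (iv), $T$ itself is stably an affine bundle over $F'$. Replacing $T$ by $T\times\af^n$, we may drop the word ``stably'' in all these statements.

Let $\bar T\to F'$ be the projective completion of the affine bundle $T$. Put
$$
X'=\bar T\times\pl^1\times\pl^1,\qquad Y_5'=(\bar T\sm T)\times\pl^1\times\pl^1.
$$
Then $X'$ is a smooth projective relative cellular space with strata $E_0',\ldots,E_4',Y_5'$ and bases $Y_0',\ldots,Y_5'$. By the projective bundle formula and Lemma~\ref{stable}(i),
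$$
\dim H^*(X')=\dim H^*(Y_5')+4\dim H^*(F')=\dim H^*(Y_5')+\dim H^*(X).
$$
Also $H^*(Y_i')\cong H^*(Y_i)$ for $i\le4$. So (\ref{fail}) for $X'$ follows from Proposition~\ref{cells}.

Finally, correspondences in $H^{2*}$ act on the whole of $H^*$. A decomposition (\ref{dec}) would therefore give $H^*(X')\cong\bigoplus H^*(Y_i')$, contradicting (\ref{fail}).
\end{proof}

\end{document}
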